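\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defs}{Definition}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\defeq}{\overset{\text{def}}{=}}

\begin{document}

\title{Sampling Constrained Asynchronous Communication:\\ How Quickly Must the Receiver Wake Up?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In bursty communication, $B$ bits reach the transmitter at a random time, and the receiver may observe only a fraction $\rho$ of the channel outputs. Chandar and Tchamkerten showed that any $\rho=\omega(1/B)$ yields the same capacity per unit cost and the same delay as full sampling. Their receiver reacts to its observations instantly and uses an unbounded number of confirmation phases.

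This paper determines how much of this adaptivity is needed. We consider receivers that adapt their sampling in at most $r$ rounds, each of which takes $L$ time slots to come into effect, and we find the minimum delay to first order for all $r$ and $L$. The formula covers every discrete memoryless channel, every error probability and, when $\rho$ vanishes, every cost function. Let $D$ be the largest divergence between the output of an input symbol and pure noise. If $D$ is finite, the conclusion of Chandar and Tchamkerten holds for all $\rho=\omega(1/B)$ if and only if $r\geq\log^*B-O(1)$ and $L=o(B/\log^*B)$. With $r$ fixed, $L=o(B)$, and an excess delay $w$ linear in $B$, the minimum sampling rate for reliable communication is asymptotic to $(\log^{(r)}B)/(Dw)$, where $\log^{(r)}$ is the $r$-fold logarithm. The main step is a converse which shows that a round of adaptation can at most exponentiate the number of samples collected.
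\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{receiver} that waits for a rare message spends nearly all of its energy listening to noise. It can save energy by sleeping, provided that it is able to wake up in time.

In the model of \cite{CTT}, a message of $B$ bits arrives at a time uniformly distributed over a window of size $2^{\beta B}$. That paper finds the largest number $C(\beta)$ of bits per unit cost that can be conveyed when the receiver observes every channel output. In \cite{TCC} it is shown that a constant fraction $\rho$ of the outputs suffices, with no increase in delay. Chandar and Tchamkerten \cite{CT} lowered this fraction to any $\rho=\omega(1/B)$, and showed that $\rho=o(1/B)$ is too small for linear delay.

The receiver of \cite{CT} runs a chain of tests of exponentially increasing lengths. Each test begins as soon as the previous one ends, and the number of tests is unbounded. A physical receiver has a limited number of stages, and it needs time to process a batch of samples and to power up the next stage. It is argued informally in \cite{CT} that a scheme with two phases cannot go below a sampling rate of order $(\log B)/B$, and that many phases are therefore required. This leaves open how many are required, how slow they may be, and whether a different design could avoid them.

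We answer these questions. Let the receiver have $r$ rounds of adaptation and reaction time $L$, and let $n^*=\Theta(B)$ be the minimum delay under full sampling. When the transmitter can stay silent at no cost, our main result says that the minimum delay is, to first order,
\begin{equation}\label{intro}
\min\left\{\frac{n^*}{\rho},\ n^*+\min_{1\leq j\leq r}\left[(1-\rho)jL+\frac{\log^{(j)}B}{D\rho}\right]\right\}.
\end{equation}
The precise statement, in Section~\ref{main}, also treats general costs and nonvanishing error probabilities. For $D<\infty$ it has the following consequences.
\begin{itemize}
\item[1.] The achievability theorem of \cite{CT} remains true for receivers whose reaction time is as large as $o(B/\log^*B)$, in place of one slot. This range cannot be enlarged.
\item[2.] With a fixed number $r$ of rounds, minimum delay is attainable exactly when $\rho=\omega((\log^{(r)}B)/B)$. Reaching every rate $\omega(1/B)$ takes $\log^*B-O(1)$ rounds, whatever the design of the receiver.
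\item[3.] For a fixed number of rounds, or for a reaction time linear in $B$, the minimum sampling rate is determined together with its leading constant.
\end{itemize}

\subsection*{Related works}
The model goes back to \cite{CTW,TCW}, where the constant $D$ appears as the synchronization threshold. Finite blocklengths are studied in \cite{Pol} under full sampling and in \cite{LT} under sparse sampling. The closest works are \cite{TCC,CT,LT}. The first of these also finds the delay of non-adaptive sampling at a constant rate near capacity, which corresponds to $r=0$. None of them proves a lower bound for intermediate amounts of adaptivity. Our scheme borrows the grid of starting times and the chain of tests from \cite{CT}, and the use of likelihood ratio tests in this chain from \cite{LT}. A two-phase sensing scheme with adjustable receiver power is analyzed in \cite{MTJ}.

Hypothesis tests with few stages are classical \cite{Lor,Bar}. Iterated logarithms as the price of few rounds are known from the problem of finding the most biased among $n$ coins. There, Agarwal, Agarwal, Assadi, and Khanna \cite{AAAK} showed that order $\log^*n$ rounds are necessary and sufficient to match fully adaptive algorithms. In the present problem the rounds are not synchronized with the arrival time, they consume part of the deadline, and the transmitter takes part in the design.

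\subsection*{Paper organization}
Section~\ref{main} gives the model, recalls the theorem of \cite{CT}, and states the main result, Theorem~\ref{thm:main}. Section~\ref{wake} states two auxiliary results on how fast a receiver can wake up. Section~\ref{proofs} contains the proofs and a discussion of the hypotheses.

\section{Main result: the adaptivity required in asynchronous communication}\label{main}

The channel $Q$ is discrete and memoryless, with finite alphabets $\cX$ and $\cY$. We write $Q_x=Q(\cdot|x)$. The idle symbol $\star$, which need not belong to $\cX$, produces the noise distribution $Q_\star$. Input $x$ has cost $k(x)\in[0,\infty)$. Logarithms are binary and time intervals are sets of integers. Let
\[
\kappa\defeq\min_{x\in\cX}k(x),\qquad D_x\defeq D(Q_x\|Q_\star),\qquad D\defeq\max_{x\in\cX}D_x .
\]
We allow $D=\infty$, in which case $1/D=0$.

A message $m$, uniform among $2^B$ values, arrives at an independent time $\nu$, uniform on $[1,A]$, where $A=2^{\beta B}$ and $\beta>0$. The transmitter chooses a time $\sigma=\sigma(\nu,m)\in[\nu,A]$ and sends the length $n$ codeword of $m$ from $\sigma$ onwards. At all other times the input is $\star$. The cost $K$ of a code is the largest total cost of a codeword.

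The receiver has an independent random seed and observes the outputs $Y_t$ for $t$ in a random set $\cS\subseteq[1,A+n-1]$. It stops at a time $\tau$ and declares $\hat m$. The decision to stop at time $t$, and the declared message, depend only on the seed and the samples taken up to $t$. We let the sampling rule run on after $\tau$, but only samples up to $\tau$ are charged.

\begin{defs}[Depth and latency]
A sampling strategy has depth $r\geq0$ and latency $L\geq1$ if there are random sets
\[
\emptyset=\cS_{-1}\subseteq\cS_0\subseteq\cS_1\subseteq\cdots\subseteq\cS_r=\cS
\]
such that, for all $i\geq 0$ and $t$, whether $t\in\cS_i$ is determined by the seed and by $\{(s,Y_s):s\in\cS_{i-1},\ s\leq t-L\}$.
\end{defs}

Depth $0$ means non-adaptive sampling. Depth $1$ means that a non-adaptive sampler triggers a second sampler, and so on. No periodicity or block structure is assumed. We write $r=\infty$ when only the latency is constrained. This is the same as $r=A+n$, as is seen by taking $\cS_i=\cS\cap[1,(i+1)L]$. The model of \cite{CT} is the case $r=\infty$, $L=1$.

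\begin{defs}[Achievable rate]
Let the sampling rate $\rho\in(0,1]$, the integer delay $d$, the depth $r$, and the latency $L$ be functions of $B$. Communication \emph{succeeds} if
\[
\hat m=m,\qquad \tau<\nu+d,\qquad |\cS\cap[1,\tau]|\leq\rho\tau .
\]
For $\varepsilon\in[0,1)$, a rate per unit cost $R>0$ is \emph{$\varepsilon$-achievable} if there are codes of cost $K\leq(1+o(1))B/R$, with depth $r$ and latency $L$, whose success probability given any message is at least $1-\varepsilon-o(1)$.
\end{defs}

Merging the three requirements into one event follows \cite{LT}. For $\varepsilon=0$ it is equivalent to imposing them separately, as in \cite{CT}.

For an input distribution $P$, let $I(P)$ be the mutual information and $k(P)$ the mean cost. Define
\[
g(P)\defeq\min\Big\{I(P),\ \frac{1}{1+\beta}\sum_xP(x)D_x\Big\}
\]
if $D<\infty$, and $g(P)\defeq I(P)$ if $D=\infty$. Then $g$ is continuous, and the capacity per unit cost found in \cite{CTT} is $C(\beta)=\sup_Pg(P)/k(P)$. For $h\geq0$ let
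\begin{equation}\label{nstar}
n^*(R,h)\defeq\min\Big\{N\geq0:\ Ng(P)\geq B\ \text{ and }\ Nk(P)+\kappa h\leq\frac BR\ \text{ for some }P\Big\},
\end{equation}
with $\min\emptyset=\infty$. This is the number of symbols that the receiver must observe if the transmitter also pays for $h$ unobserved symbols. We abbreviate
\[
n^*\defeq n^*(R,0)=\frac{B}{\max\{g(P):g(P)\geq Rk(P)\}} .
\]
Throughout, $R$ is such that $n^*<\infty$. This holds for all $R<C(\beta)$, and for $R=C(\beta)$ if the supremum is attained.

The function $n^*(R,h)$ is nondecreasing in both arguments, and it does not depend on $h$ when $\kappa=0$. Whenever it is finite, it lies between $B/\log|\cY|$ and $O(B)$, uniformly in $h$. By compactness,
\begin{equation}\label{cont}
n^*(R',0)/n^*(R,0)\to1\quad\text{as }R'\uparrow R,
\end{equation}
and this ratio does not depend on $B$.

\begin{thm}[Unrestricted adaptivity, {\cite[Theorem 3]{CT}}]\label{thm:CT}
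Let $r=\infty$ and $L=1$. If $\rho=\omega(1/B)$, then $R$ is $0$-achievable with delay $(1+o(1))n^*$. If $\rho=o(1/B)$ and $d=O(B)$, no positive rate is $0$-achievable.\footnote{The reference delay is written in \cite{CT} as $B/(R\max\{k(P):g(P)\geq Rk(P)\})$. This is never smaller than our $n^*$, and it equals $n^*$ when the cost constraint is active, for instance at $R=C(\beta)$. Our proofs do not use Theorem~\ref{thm:CT}.}
\end{thm}

To state the main result, put
\[
\ell_0\defeq B,\qquad \ell_{j+1}\defeq\max\{\log\ell_j,1\} .
\]
Thus $\ell_j=\log^{(j)}B$ as long as $\ell_j>1$, and $\log^*B$ is the least $j$ with $\ell_j=1$. Let
\[
\theta\defeq\min\{1,\rho/(1-\varepsilon)\}
\]
and
\begin{equation}\label{Phi}
\Phi(R)\defeq\min\left\{\frac{n^*(R,0)}{\theta},\ \min_{\substack{1\leq j\leq r\\ 0\leq u\leq jL}}\left[n^*(R,jL-u)+(1-\theta)jL+\frac{u+\ell_j/D}{\theta}\right]\right\},
\end{equation}
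where $j$ and $u$ are integers.

\begin{thm}[Minimum delay, any depth and latency]\label{thm:main}
Fix $\beta>0$ and $\varepsilon\in[0,1)$. Let $r$ and $L$ be arbitrary functions of $B$, and let $\log d=o(B)$ and $\rho d\to\infty$. Assume that $\rho\to0$ or that $\kappa=0$.
\begin{enumerate}
\item If $\liminf_{B\to\infty}d/\Phi(R)>1$, then $R$ is $\varepsilon$-achievable.
\item If $R$ is $\varepsilon$-achievable, then $\liminf_{B\to\infty}d/\Phi(R')\geq1$ for every $0<R'<R$.
\end{enumerate}
\end{thm}

When $\kappa=0$ the best choice of $u$ is $0$, and by \eqref{cont} we may take $R'=R$ in the second part. For $\varepsilon=0$ this gives \eqref{intro}.

The first term of \eqref{Phi} is the delay of non-adaptive sampling. The bracket is the delay of a receiver that uses $j$ rounds. Such a receiver listens periodically. In each period it takes about $\ell_j/D$ samples for its first test and $u$ samples of possible data, so the transmitter may have to wait $(u+\ell_j/D)/\theta$ slots for a period to begin. Each round then costs one reaction time, during which only a fraction $\theta$ of the outputs is observed. An additional round therefore replaces $\ell_j$ by its logarithm at the price of about $L$ slots.

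\begin{cor}[Range of validity of Theorem~\ref{thm:CT}]\label{cor:range}
Let $D<\infty$, $\rho\to0$, and $\rho=\omega(1/B)$. Then $R$ is $\varepsilon$-achievable with delay $(1+o(1))n^*$ if and only if there are integers $j_B\in[1,r]$ such that
\begin{equation}\label{crit}
j_BL=o(B)\qquad\text{and}\qquad\ell_{j_B}=o(\rho B).
\end{equation}
In particular:
\begin{enumerate}
\item for fixed $r\geq1$ and $L=o(B)$, this delay is attainable if and only if $\rho=\omega((\log^{(r)}B)/B)$;
\item this delay is attainable for every $\rho=\omega(1/B)$ if and only if
\[
r\geq\log^*B-O(1)\qquad\text{and}\qquad L=o(B/\log^*B).
\]
\end{enumerate}
\end{cor}

The case $r=1$ proves the two-phase limit suggested in \cite{CT}, for all strategies of depth one. The next corollary gives leading constants.

\begin{cor}[Minimum sampling rate]\label{cor:const}
Let $D<\infty$ and $d=\lceil n^*+w\rceil$, where $w/B$ is a positive constant. Consider either of the following cases.
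\begin{enumerate}
\item The depth $r\geq1$ is fixed and $L=o(B)$. Put $j=r$.
\item We have $r=\infty$ and $\kappa=0$, and $w/L$ tends to a finite non-integer limit greater than $1$. Let $j$ be the integer part of this limit.
\end{enumerate}
If
\[
\rho=c\,(1-\varepsilon)\frac{\log^{(j)}B}{D\,(w-jL)}
\]
for a constant $c>0$, then $R$ is $\varepsilon$-achievable for $c>1$ and is not $\varepsilon$-achievable for $c<1$.
\end{cor}

\section{Waking up with limited adaptivity}\label{wake}

This section isolates the part of the problem that involves no coding. A signal starts at some time, and the receiver must go from sparse sampling to a number of samples linear in $B$.

\subsection{Model}
Fix a sampling strategy of depth $r$ and latency $L$. Fix times $\sigma\leq e$ and an arbitrary input sequence $\{x_t\}$ that is idle before $\sigma$. In this section $\pr$ denotes the resulting law of the seed and the outputs. Here and later, $\pr_\star$ and $\ex_\star$ refer to an input that is always idle.

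Let $H$ be an event determined by the seed and the outputs before $\sigma$, and set
\[
z(t)\defeq\ex_\star\big[\ind_H\,|\cS\cap[\sigma,t]|\big].
\]
Thus $z$ measures how much the receiver samples when there is no signal. We are interested in the event
\[
\mathcal W\defeq H\cap\{|\cS\cap[\sigma,e]|\geq\delta B\},
\]
where $\delta\in(0,1/4)$ is fixed.

\subsection{Results}

\begin{thm}[Wake-up bound]\label{thm:wake}
Let $j=\min\{r,\lfloor(e-\sigma)/L\rfloor\}$. If $j=0$, then
\[
\pr(\mathcal W)\leq z(e)/(\delta B).
\]
If $0<D<\infty$, there is a constant $c_0$, depending only on $\delta$ and the channel, such that whenever $j\geq1$ and $\ell_j\geq c_0$,
\begin{equation}\label{wakebound}
\pr(\mathcal W)\leq\frac{D\,z(e-jL)}{(1-2\delta)\ell_j}+\frac{c_0}{\ell_j}+c_0\,2^{-\delta\ell_j}z(e).
\end{equation}
\end{thm}

In words, a receiver that samples sparsely under noise cannot be awake at time $e$ unless it was going to take about $\ell_j/D$ samples by time $e-jL$ even without a signal. The constant $c_0$ does not depend on $j$, which will be allowed to grow with $B$.

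The chain of tests of \cite{CT,LT} matches this bound once its lengths are tuned as follows.

\begin{thm}[Chain of tests]\label{thm:chain}
Let $0<D<\infty$, let $x_0$ satisfy $D_{x_0}=D$, and fix $\eta\in(0,1/5]$. Let $j\geq1$ depend on $B$ in such a way that $\ell_j\to\infty$. For $1\leq i\leq j$, test $i$ examines
\[
\Delta_i\defeq\lceil(1+2\eta)\ell_{j+1-i}/D\rceil
\]
outputs, and it is passed if their log-likelihood ratio of $Q_{x_0}$ against $Q_\star$ is at least $(1+\eta)\ell_{j+1-i}$. Let $p_i$ be the probability of passing it under noise, and let $\Delta_{j+1}=O(B)$. Then:
\begin{enumerate}
\item $\sum_{i=1}^j\Delta_i=O(\log B)$;
\item under input $x_0$, all $j$ tests are passed with probability $1-o(1)$;
\item $p_1=o(1)$ and $\sum_{i=1}^jp_i\Delta_{i+1}=o(1)$.
\end{enumerate}
\end{thm}

\section{Proofs}\label{proofs}

\subsection*{Conventions}
If $\ell_j\geq2$, then $\ell_{i-1}=2^{\ell_i}\geq2\ell_i$ for $1\leq i\leq j$. Sums of a fixed nonzero power of the $\ell_i$, over indices at most $j$, are then bounded by a constant times their largest term. We use this without comment. We also use that a likelihood ratio exceeds $\lambda$ with probability at most $1/\lambda$ under the law in its denominator. In Theorem~\ref{thm:main} we have $D>0$, since $n^*<\infty$.

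\subsection{Proof of Theorem~\ref{thm:wake}}
We may take $r$ finite. Define the nested sets
\[
U_i\defeq\cS_{r-j+i}\cap[\sigma,\,e-(j-i)L],\qquad0\leq i\leq j,
\]
so that $U_j=\cS\cap[\sigma,e]$. Let $\mathcal F$ be generated by the seed and the outputs before $\sigma$. The laws $\pr$ and $\pr_\star$ agree on $\mathcal F$.

The set $U_0$ is $\mathcal F$-measurable. Indeed, either $j=r$ and $U_0$ is chosen non-adaptively, or $e-jL<\sigma+L$ and no output from time $\sigma$ onwards can influence it. For $j=0$ the claim now follows from Markov's inequality.

Let $j\geq1$. Membership of $t\leq e-(j-i-1)L$ in $\cS_{r-j+i+1}$ is decided from samples of $\cS_{r-j+i}$ taken by time $e-(j-i)L$. These precede $\sigma$ or lie in $U_i$. Hence $U_{i+1}$ is measurable with respect to
\[
\mathcal F_i\defeq\mathcal F\vee\sigma\big((t,Y_t):t\in U_i\big).
\]
Reveal the outputs one at a time, first those in $U_0$, then those in $U_1\setminus U_0$, and so on. Each new position is determined by what has been revealed, and the outputs are independent. Therefore the likelihood ratio of $\pr$ to $\pr_\star$ on $\mathcal F_i$ is
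\[
\Lambda_i=\prod_{t\in U_i}\frac{Q_{x_t}(Y_t)}{Q_\star(Y_t)} .
\]
Under $\pr$, each revealed output adds to the log-likelihood ratio a term with conditional mean at most $D$. Its conditional variance is at most a constant $v$ that depends only on the channel.

Put $\mu_i=(1-2\delta)\ell_{j-i}/D$ for $i<j$ and $\mu_j=\delta B$, and let $F_i=\{|U_i|<\mu_i\}$. On $\mathcal W=H\cap F_j^c$, either $F_0$ fails or $F_i\cap F_{i+1}^c$ occurs for some $i<j$. First,
\begin{equation}\label{w1}
\pr(H\cap F_0^c)=\pr_\star(H\cap F_0^c)\leq z(e-jL)/\mu_0 .
\end{equation}
Next, let $\lambda_i=2^{(1-\delta)\ell_{j-i}}=\ell_{j-i-1}^{1-\delta}$. Center the log-likelihood increments, and stop the resulting martingale when $U_i$ is exhausted or after $\lfloor\mu_i\rfloor$ steps. Since $\log\lambda_i-D\mu_i=\delta\ell_{j-i}$, Chebyshev's inequality gives
\begin{equation}\label{w2}
\pr(F_i,\ \Lambda_i>\lambda_i)\leq\frac{v\mu_i}{(\delta\ell_{j-i})^2}=O(1/\ell_{j-i}).
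\end{equation}
Finally, $H\cap F_{i+1}^c$ belongs to $\mathcal F_i$. A change of measure and Markov's inequality give
\begin{equation}\label{w3}
\pr(H\cap F_{i+1}^c,\ \Lambda_i\leq\lambda_i)\leq\lambda_i\,\pr_\star(H\cap F_{i+1}^c)\leq\frac{\lambda_iz(e)}{\mu_{i+1}}=O\big(\ell_{j-i-1}^{-\delta}\big)z(e).
\end{equation}
Sum \eqref{w2} and \eqref{w3} over $i<j$, add \eqref{w1}, and use $\ell_{j-1}=2^{\ell_j}$. This proves \eqref{wakebound}.\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:chain}}
The first claim holds because $\ell_1=\log B$. Under input $x_0$, the log-likelihood ratio of test $i$ has mean at least $(1+2\eta)\ell_{j+1-i}$ and variance $O(\ell_{j+1-i})$. So the test fails with probability $O(1/\ell_{j+1-i})$, and these probabilities sum to $O(1/\ell_j)=o(1)$. Under noise,
\[
p_i\leq2^{-(1+\eta)\ell_{j+1-i}}=\ell_{j-i}^{-1-\eta}.
\]
Since $\Delta_{i+1}=O(\ell_{j-i})$, we obtain $\sum_ip_i\Delta_{i+1}=O(\ell_{j-1}^{-\eta})=o(1)$, and also $p_1=o(1)$.\hfill$\blacksquare$

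\subsection{Proof of Theorem~\ref{thm:main}: Converse}
Let $\pr_{m,\nu}$ be the law given the message and its arrival time, and let $\pr$ be its average over $(m,\nu)$. Define
\[
W\defeq[\sigma,\sigma+n)\cap[\nu,\nu+d),\qquad N\defeq|\cS\cap W|,
\]
and let $\hat P$ be the empirical distribution of the inputs at the times in $\cS\cap W$. The set $W$ is a function of $(m,\nu)$. We read $Ng(\hat P)$ as $0$ when $N=0$.

The first lemma extends the full sampling converses of \cite{CTT,Pol} to symbols that are chosen adaptively by the receiver.

\begin{lemma}\label{lem:strong}
We have $\pr(\hat m=m,\tau<\nu)\leq2^{-B}$. Moreover, for fixed $c>0$ and $\delta\in(0,1)$,
\[
\pr\big(\hat m=m,\ \nu\leq\tau<\nu+d,\ N\leq cB,\ Ng(\hat P)<(1-\delta)B\big)\to0 .
\]
\end{lemma}

\begin{IEEEproof}
The event $\{\hat m=m,\tau<\nu\}$ has the same probability under $\pr_{m,\nu}$ as under $\pr_\star$. Averaging over $m$ gives the first claim.

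Let $N(x,y)$ count the times in $\cS\cap W$ with input $x$ and output $y$, and let $N(x)=N\hat P(x)$. A time is selected before its output is seen, so $N(x,y)-N(x)Q_x(y)$ is a sum of $N$ bounded martingale differences. Stop after $cB$ terms and apply Chebyshev's inequality. Outside an event of probability $O(B^{-1/3})$, the inequality $N\leq cB$ then implies
\begin{equation}\label{typ}
|N(x,y)-N(x)Q_x(y)|\leq B^{2/3}\quad\text{for all }x,y.
\end{equation}
There are polynomially many vectors $(N(x))_x$ with $N\leq cB$. Fix one for which $Ng(\hat P)<(1-\delta)B$. Let $E$ be the event that this vector occurs, that \eqref{typ} holds, that $\hat m=m$, and that $\nu\leq\tau<\nu+d$. It is determined by the seed and the samples before $\nu+d$. It suffices to show that $\pr(E)$ is exponentially small, uniformly over the vector.

Suppose first that $NI(\hat P)<(1-\delta)B$. Let $\tilde\pr_W$ be the law under which the outputs in $W$ are i.i.d.\ according to $\tilde Q=\sum_x\hat P(x)Q_x$ and all other outputs are noise. If $N(x)>0$ and $Q_x(y)>0$, then $Q_x(y)\leq Q_x(y)/\tilde Q(y)\leq N$. By \eqref{typ}, the log-likelihood ratio of $\pr_{m,\nu}$ to $\tilde\pr_W$ for the samples before $\nu+d$ equals $NI(\hat P)+O(B^{2/3}\log B)$ on $E$. Thus
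\[
\pr_{m,\nu}(E)\leq2^{(1-\delta)B+o(B)}\,\tilde\pr_W(\hat m=m).
\]
For a given $\nu$, the set $W$ takes at most $d+1$ values as $m$ varies. Hence $\sum_m\tilde\pr_W(\hat m=m)\leq d+1=2^{o(B)}$, and $\pr(E)\leq2^{-\delta B+o(B)}$.

Otherwise $D<\infty$ and $\sum_xN(x)D_x<(1-\delta)(1+\beta)B$. Comparing with $\pr_\star$ in the same way,
\[
\pr_{m,\nu}(E)\leq2^{(1-\delta)(1+\beta)B+o(B)}\,\pr_\star(\hat m=m,\ \nu\leq\tau<\nu+d).
\]
The probabilities on the right sum to at most $d$ over the $2^{(1+\beta)B}$ pairs $(m,\nu)$. Hence $\pr(E)\leq2^{-\delta(1+\beta)B+o(B)}$.
\end{IEEEproof}

The second lemma turns the sampling constraint into a bound on expectations. Define
\[
H_\nu\defeq\{|\cS\cap[1,\nu)|\leq\rho(A+d)\},\qquad Z_\nu(w)\defeq\ex_\star\big[\ind_{H_\nu}|\cS\cap[\nu,\nu+w]|\big].
\]
Success together with $\tau\geq\nu$ implies $H_\nu$.

\begin{lemma}\label{lem:count}
Uniformly over real $w\in[0,d]$,
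\[
\frac1A\sum_{\nu=1}^AZ_\nu(w)\leq\frac{(w+1)\big(\rho(A+d)+w+1\big)}{A}=(1+o(1))\rho(w+1).
\]
\end{lemma}

\begin{IEEEproof}
Fix a realization of $\cS$ and let $\nu_0$ be the last $\nu\leq A$ for which $H_\nu$ holds. All the windows that contribute lie in $[1,\nu_0+w]$, which contains at most $\rho(A+d)+w+1$ samples. Each sample lies in at most $w+1$ windows. The final equality holds because $d=2^{o(B)}$ and $\rho d\to\infty$.
\end{IEEEproof}

Now let $R$ be $\varepsilon$-achievable and let $R'<R$. Write $f(h)=n^*(R',h)$ and $\Phi=\Phi(R')$. Suppose, for a contradiction, that along a subsequence
\begin{equation}\label{contra}
\Phi\geq(1+\gamma)d
\end{equation}
for some fixed $\gamma\in(0,1]$. Fix $\delta>0$, small in terms of $\gamma$, $R$, $R'$, the channel, and the costs. In particular, $(1-\delta)f(h)>\delta B$ for all $h$. Define
\[
\cG\defeq H_\nu\cap\big\{N\geq(1-\delta)f(|W|-N+\delta B)\big\}.
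\]
We claim that
\begin{equation}\label{good}
\pr(\cG)\geq1-\varepsilon-o(1).
\end{equation}
Choose $c$ so that $cB\geq K/\kappa$ if $\kappa>0$, and $cB\geq f(0)$ if $\kappa=0$. The case $N>cB$ can occur only if $\kappa=0$, and then the inequality in $\cG$ is trivial. If $N\leq cB$, Lemma~\ref{lem:strong} lets us assume that success comes with $\tau\geq\nu$ and $Ng(\hat P)\geq(1-\delta)B$. The cost constraint gives $Nk(\hat P)+\kappa(|W|-N)\leq K$. Hence
\[
\frac{N}{1-\delta}k(\hat P)+\kappa(|W|-N+\delta B)\leq\frac{K}{1-\delta}+\kappa\delta B\leq\frac B{R'}
\]
for small $\delta$ and large $B$. So $N/(1-\delta)$ is feasible in \eqref{nstar}, which proves \eqref{good}.

Since $N\leq d$, it follows from \eqref{good} that $B\leq2d\log|\cY|$. After passing to a further subsequence, one of the following three cases holds. In each of them we contradict \eqref{good}.

\subsubsection{The case $\theta d=o(B)$}
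Here $\theta\to0$, so $\rho=(1-\varepsilon)\theta$.

On $\cG$, let $e_0$ be the time of the $\lceil\delta B\rceil$-th sample in $W$. At least $e_0-\sigma-\delta B$ times in $W$ are unsampled, so $N\geq(1-\delta)f(e_0-\sigma)$. The remaining $N-\lceil\delta B\rceil$ samples lie between $e_0$ and the deadline. Therefore $e=e_0$ satisfies
\begin{equation}\label{edef}
e-\nu+(1-\delta)f(e-\sigma)\leq d+\delta B.
\end{equation}
For each $(m,\nu)$, let $e$ be the largest integer $e\geq\sigma$ that satisfies \eqref{edef}. If there is none, then $\pr_{m,\nu}(\cG)=0$. Otherwise $e$ is not random given $(m,\nu)$, we have $e<\nu+d$, and
\[
\cG\subseteq H_\nu\cap\{|\cS\cap[\sigma,e]|\geq\delta B\}.
\]
We apply Theorem~\ref{thm:wake} with $H=H_\nu$ and $j=\min\{r,\lfloor(e-\sigma)/L\rfloor\}$, noting that $z(e)\leq Z_\nu(d)$. For $i\geq1$ put
\[
w_i\defeq d+\delta B-(1-\delta)f(iL)-iL<d .
\]
If $j\geq1$, then \eqref{edef} gives $\nu\leq e-jL\leq\nu+w_j$. Hence $w_j\geq0$ and $z(e-jL)\leq Z_\nu(w_j)$.

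Suppose that no $i\in[1,r]$ has $w_i\geq0$. Then $j=0$ for all $(m,\nu)$, and Lemma~\ref{lem:count} gives $\pr(\cG)=O(\rho d/B)=o(1)$.

Otherwise, let $j^*$ be the largest such $i$. It does not depend on $(m,\nu)$. Since $w_{j^*}\geq0$ and $B\leq2d\log|\cY|$, we have $\delta B+\delta f(j^*L)\leq\gamma d/2$ for small $\delta$. Taking $(j^*,0)$ in \eqref{Phi} gives $\Phi\leq f(j^*L)+j^*L+\ell_{j^*}/(D\theta)$. With \eqref{contra}, this yields
\[
0\leq w_{j^*}\leq\frac{\ell_{j^*}}{D\theta}-\frac{\gamma d}2 .
\]
Thus $D<\infty$, and
\begin{equation}\label{ellbig}
\ell_{j^*}\geq(1+\gamma/2)D\theta w_{j^*},\qquad\ell_{j^*}\geq\gamma D\theta d/2\to\infty .
\end{equation}
We now have, uniformly over $(m,\nu)$,
\begin{equation}\label{perpair}
\pr_{m,\nu}(\cG)\leq\frac{D\,Z_\nu(w_{j^*})}{(1-2\delta)\ell_{j^*}}+o(1)+o\Big(\frac1{\theta d}\Big)Z_\nu(d).
\end{equation}
For $j=0$ this holds because $1/B=o(1/(\theta d))$. For $j=j^*$ it follows from \eqref{wakebound} and \eqref{ellbig}. For $1\leq j<j^*$ we have $\ell_j\geq2^{\ell_{j^*}}$, so the first term of \eqref{wakebound} is also absorbed in the last term of \eqref{perpair}. Averaging with Lemma~\ref{lem:count} and using \eqref{ellbig},
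\[
\pr(\cG)\leq\frac{1-\varepsilon}{(1-2\delta)(1+\gamma/2)}+o(1).
\]
For small $\delta$ this contradicts \eqref{good}.

\subsubsection{The case $\theta d=\Omega(B)$ and $\kappa=0$}
Here $f$ is a constant $f_0$, and $\ell_1/(D\theta)=o(d)$. Let $L'=\min\{L,d\}$ if $r\geq1$, and $L'=d$ if $r=0$. The set $U=\cS\cap[\nu,\nu+L')$ is determined by the seed and the outputs before $\nu$. On $\cG$,
\[
|U|\geq(1-\delta)f_0-(d-L')\qquad\text{and}\qquad f_0\leq2d .
\]
If $L'=d$, use $f_0\geq(1+\gamma)\theta d$, which follows from \eqref{contra}. If $L'<d$, use $f_0\geq(1+\gamma)d-(1-\theta)L-o(d)$, which follows from \eqref{contra} with $(j,u)=(1,0)$. In both situations, for small $\delta$,
\[
|U|\geq(1+\gamma/2)\theta L' .
\]
This is impossible if $\theta=1$. If $\theta<1$, Markov's inequality and Lemma~\ref{lem:count} give
\begin{equation}\label{final}
\pr(\cG)\leq\frac{1-\varepsilon}{1+\gamma/2}+o(1),
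\end{equation}
which contradicts \eqref{good}.

\subsubsection{The case $\theta d=\Omega(B)$ and $\kappa>0$}
By hypothesis $\theta\to0$, so $|W|\leq K/\kappa=O(B)=o(d)$. Let $U=\cS\cap W\cap[\sigma,\sigma+L)$ if $r\geq1$, and $U=\cS\cap W$ if $r=0$. Given $(m,\nu)$, this subset of $[\nu,\nu+d)$ is determined by the seed and the outputs before $\sigma$.

Assume that $\cG$ occurs. If $r=0$ or $|W|\leq L$, then $|U|=N\geq(1-\delta)f(0)\geq(1-\delta)\theta\Phi$. Otherwise $L=O(B)$ and $|W|-N\geq L-|U|$, so that $f(L-|U|)\leq N/(1-\delta)=O(B)$. Taking $(j,u)=(1,|U|)$ in \eqref{Phi} then gives $\Phi\leq|U|/\theta+o(d)$. In both situations $|U|\geq(1+\gamma/2)\theta d$. Markov's inequality and Lemma~\ref{lem:count} again yield \eqref{final}.\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:main}: Achievability}
Write $\Phi=\Phi(R)$ and let $d\geq(1+\gamma)\Phi$ for a fixed $\gamma>0$. Since $\Phi\geq n^*$, we have $B=O(d)$. Fix $\eta\in(0,1/5]$, small in terms of $\gamma$.

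\textbf{Parameters.} We distinguish two situations.

\emph{(A)} $\Phi<n^*/\theta$. Let $(j,u)$ attain the minimum in \eqref{Phi}. Then $\theta<1$ and $(1-\theta)jL\leq n^*/\theta-n^*$, so
\begin{equation}\label{thetaL}
\theta jL\leq n^*\leq d .
\end{equation}
We now lower $j$ to a value $j'$, and $u$ to $\min\{u,j'L\}$. If $D=\infty$, take $j'=1$. If $D<\infty$, take the largest $j'\leq j$ with $\ell_{j'}\geq\log\log(\theta d)$. It is at least $1$ because $\log d\leq B$, and if $j'<j$ then $\ell_{j'}<\log(\theta d)$. Thus the bracket in \eqref{Phi} increases by at most $o(d)$, and \eqref{thetaL} remains true. We keep the names $j,u$ for the new values and put $h=jL-u$.

\emph{(B)} $\Phi=n^*/\theta$. Put $j=1$ and $h=0$.

If $D<\infty$, then $\ell_j\to\infty$ in both situations, and we use the symbol $x_0$ and the tests of Theorem~\ref{thm:chain}. If $D=\infty$, choose $x_0$ and $y_0$ with $Q_{x_0}(y_0)>0=Q_\star(y_0)$. The only test then examines $\Delta_1=\lceil\log\log(\theta d)\rceil$ outputs and is passed if $y_0$ appears. The three conclusions of Theorem~\ref{thm:chain} hold for it, with $p_1=0$.

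\textbf{Data code.} Let $(N_0,P)$ attain $n^*(R,h)$, and put $N=\lceil N_0+B^{3/4}\rceil$. As $N_0=\Theta(B)$, we have $Ng(P)\geq B+\Omega(B^{3/4})$. Draw $2^{B+1}$ words of length $N$ i.i.d.\ from $P$, and let $Q_P=\sum_xP(x)Q_x$. Say that $x^N$ matches $y^N$ if
\[
\sum_t\log\frac{Q_{x_t}(y_t)}{Q_P(y_t)}\geq B+B^{2/3}
\]
and, when $D<\infty$, also
\[
\sum_t\log\frac{Q_{x_t}(y_t)}{Q_\star(y_t)}\geq(1+\beta)B+B^{2/3}.
\]
The data decoder outputs the matching word if there is exactly one, and erases otherwise.

The variances of the summands are bounded uniformly in $P$. By Chebyshev's inequality, with probability $1-o(1)$ the sent word matches and costs at most $Nk(P)+B^{2/3}$. Any other word matches with probability at most $2^{-B-B^{2/3}}$. Count excess cost as an error and keep the better half of a good codebook. This gives $2^B$ words with maximum error probability $o(1)$ and cost at most $N_0k(P)+o(B)$. If $D<\infty$, a fixed word matches pure noise with probability at most $2^{-(1+\beta)B-B^{2/3}}$. So on noise the decoder erases except with probability $o(1/A)$.

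\textbf{Period and baseline.} Define
\[
T\defeq\begin{cases}
\lceil(1+5\eta)(u+\ell_j/D)/\theta+\eta d\rceil&\text{in (A)},\\
\lceil\eta d\rceil&\text{in (B) with }\kappa=0,\\
\lceil(1+5\eta)n^*/\theta+\eta d\rceil&\text{in (B) with }\kappa>0,
\end{cases}
\]
and let
\[
b\defeq\lfloor(1-\eta)\theta T\rfloor,\qquad\cB\defeq\{t\geq0:\ t\bmod T<b\}.
\]
Since $\theta d\to\infty$, for large $B$ we have $b/T\geq(1-2\eta)\theta$. Also, $b$ is at least $u+\Delta_1$, $\Delta_1$, and $N+\Delta_1$ in the three cases respectively. Every initial segment $[0,t)$ contains at least $tb/T$ elements of $\cB$.

\textbf{Codewords.} Let $\cT_1=[0,\Delta_1)$. For $i<j$, let $\cT_{i+1}$ be the block of $\Delta_{i+1}$ slots that begins $L$ slots after the last slot of $\cT_i$. In (A) let
\[
t^*=\sum_{i=1}^j\Delta_i+j(L-1),
\]
which is $L$ slots after the last slot of $\cT_j$. In (B) let $t^*=\infty$.

Let $J$ consist of the first $N$ elements of $\cB\cup[t^*,\infty)$ outside $\cT_1\cup\cdots\cup\cT_j$, and set $n=\max J+1$. A codeword occupies the positions $[0,n)$. It carries $x_0$ on the positions that lie in $\cT_1\cup\cdots\cup\cT_j$, the data word on $J$, and a symbol of cost $\kappa$ on the remaining positions, which we call fillers.

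In (A), fillers lie in $[0,t^*)\setminus\cB$. Their number is at most
\[
\max\{t^*-b,0\}\leq h+O(\log B),
\]
so the cost is at most $N_0k(P)+\kappa h+o(B)\leq B/R+o(B)$. Their number is also at most $(1-b/T)t^*$. By \eqref{thetaL},
\[
n\leq n^*(R,h)+(1-\theta)jL+2\eta d+o(d).
\]
In (B) with $\kappa=0$, fillers are free and
\[
n\leq(N+\Delta_1)T/b+1\leq(1+5\eta)\Phi+o(d).
\]
In (B) with $\kappa>0$ there are no fillers, and $n=N+\Delta_1=o(d)$ because $\theta\to0$. In all cases $K\leq(1+o(1))B/R$ and, for small $\eta$,
\begin{equation}\label{deadline}
T+n\leq(1+5\eta)\Phi+3\eta d+o(d)\leq d .
\end{equation}

\textbf{Transmission, sampling, and decoding.} Let $t_0=\lceil\varepsilon A\rceil+1$, and call $t_0,t_0+T,t_0+2T,\ldots$ the grid points. The transmitter starts at the first grid point $\sigma\geq\nu$, or at $\nu$ if there is none in $[\nu,A]$. The receiver always samples $t_0+\cB$. In addition, it does the following for each grid point $s$.
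\begin{enumerate}
\item It applies test $1$ to $s+\cT_1$, which is contained in $t_0+\cB$.
\item If tests $1,\ldots,i$ are passed and $i<j$, it samples $s+\cT_{i+1}$ and applies test $i+1$.
\item If all $j$ tests are passed, it samples $s+(J\cap[t^*,\infty))$.
\item At time $s+n-1$, if test $1$ was passed and all of $s+J$ has been sampled, it runs the data decoder on $s+J$. Unless the decoder erases, it stops and declares the result.
\end{enumerate}
If it has not stopped earlier, the receiver stops at $A+n-1$. In (B) the sampling is non-adaptive. In (A), let $\cS_i$ consist of $t_0+\cB$ and the samples triggered by tests of index at most $i$. This exhibits depth $j\leq r$ and latency $L$.

\textbf{Error probability and delay.} Fix any $m$ and any $\nu\in[t_0+\sqrt A,\,A-d]$. This range has probability $1-\varepsilon-o(1)$, so it suffices to prove success with probability $1-o(1)$, uniformly over such $(m,\nu)$.

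Grid points with $s+n\leq\sigma$ see only noise. Each causes a stop with probability $o(1/A)$ if $D<\infty$, and with probability $0$ if $D=\infty$. There are at most $n/T\leq1/\eta$ further grid points before $\sigma$. For each of them $s+\cT_1$ precedes $\sigma$, so test $1$ is passed with probability $o(1)$.

At $s=\sigma$, either $J\subseteq\cB$, or all the test blocks lie within the codeword. In both cases, with probability $1-o(1)$, the required tests are passed and the data decoder is correct. Thus $\hat m=m$ and $\tau=\sigma+n-1$ with probability $1-o(1)$. By \eqref{deadline}, $\tau<\nu+d\leq A$ on this event.

\textbf{Sampling rate.} At most $(1-\eta)\theta(\sigma-t_0)$ elements of $t_0+\cB$ precede $\sigma$. The other samples before $\sigma$ are triggered by noise. By Theorem~\ref{thm:chain} with $\Delta_{j+1}=N$, their expected number is $o((\sigma-t_0)/T)$. Since $\theta T\to\infty$, Markov's inequality shows that they number at most $\eta\theta(\sigma-t_0)/2$ with probability $1-o(1)$. From $\sigma$ to $\tau$ there are at most $d=o(\theta\sqrt A)$ samples. Hence, with probability $1-o(1)$,
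\[
|\cS\cap[1,\tau]|\leq\theta(\sigma-t_0)\leq\theta(\tau-\varepsilon A)\leq\theta(1-\varepsilon)\tau\leq\rho\tau,
\]
where the third inequality uses $\tau\leq A$.\hfill$\blacksquare$

\subsection{Proofs of Corollaries~\ref{cor:range} and~\ref{cor:const}}
We use two observations. First, if $h=o(B)$ and $R'<R$, then $n^*(R',h)\leq n^*$ for large $B$. Second, if every $R'<R$ is $\varepsilon$-achievable, then so is $R$, by letting $R'$ increase slowly with $B$.

\subsubsection{Corollary~\ref{cor:range}}
Under \eqref{crit} we have $\Phi(R')\leq n^*+o(B)$ for every $R'<R$. So $R'$ is $\varepsilon$-achievable with delay $\lceil(1+\gamma)n^*\rceil$ for every $\gamma>0$. Let $R'\uparrow R$ and $\gamma\downarrow0$ slowly.

Conversely, delay $(1+o(1))n^*$ forces $\Phi(R')\leq(1+o(1))n^*$. The first term of \eqref{Phi} is $\omega(B)$, so
\[
\min_{1\leq j\leq r}\Big[(1-\theta)jL+\frac{\ell_j}{D\theta}\Big]\leq n^*-n^*(R',0)+o(B).
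\]
By \eqref{cont} the left side is $o(B)$, which is \eqref{crit}. Item 1) follows because $\ell_j$ is nonincreasing in $j$.

For item 2), note that $\ell_j$ is bounded exactly when $\log^*B-j$ is bounded above. If the two stated conditions hold, then $j_B=\min\{r,\log^*B\}$ satisfies \eqref{crit} for every $\rho=\omega(1/B)$. Rates that do not vanish are covered too, since increasing $\rho$ only helps.

If one of the conditions fails, then along a subsequence either $\log^*B-r\to\infty$ or $L=\Omega(B/\log^*B)$. Put $i_B=\max\{r,1\}$ in the first case and $i_B=\lceil\frac12\log^*B\rceil$ in the second. Along the subsequence $\ell_{i_B}\to\infty$, and any $j_B\leq r$ with $j_BL=o(B)$ is eventually at most $i_B$. Take $\rho=\ell_{i_B}/B$ on the subsequence and $\rho=(\log B)/B$ elsewhere. Then $\rho=\omega(1/B)$, but \eqref{crit} fails.

\subsubsection{Corollary~\ref{cor:const}}
Here $\theta\to0$ and $\ell_j/(D\theta)=(w-jL)/c$. If $c>1$, the pair $(j,0)$ gives
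\[
\Phi(R')\leq n^*+jL+(w-jL)/c
\]
for every $R'<R$ and large $B$. This is smaller than $d$ by $\Omega(B)$, so $R$ is $\varepsilon$-achievable.

Let $c<1$. The first term of \eqref{Phi} and the brackets with index below $j$ are $\omega(B)$. The brackets with index $j$ are at least $n^*(R',0)+jL+(w-jL)/c-o(B)$. Larger indices occur only in case 2), where they give at least $n^*(R',0)+(j+1)L-o(B)$. By \eqref{cont}, all of these exceed $d$ by $\Omega(B)$ when $R'$ is close enough to $R$. The converse of Theorem~\ref{thm:main} applies.\hfill$\blacksquare$

\subsection{Discussion}
Theorem~\ref{thm:main} keeps the subexponential delay constraint of \cite{CT} and makes two further assumptions.

The first is that $\rho\to0$ or $\kappa=0$. It cannot be dropped. Suppose that all symbols have positive cost, that $\star\notin\cX$, and that $\rho<1$ is constant. By \cite[Theorem 2]{TCC}, reliable non-adaptive codes at capacity then need a delay of at least $(1-o(1))(1+\rho)n^*/\rho$, whereas \eqref{Phi} gives $n^*/\rho$. We do not determine the minimum delay for general $r$ and $L$ when $\kappa>0$ and $\rho$ does not vanish.

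The second is that $\rho d\to\infty$. It holds throughout the achievability range of Theorem~\ref{thm:CT}. Moreover, it excludes no achievable point when $\varepsilon=0$ and $q\defeq\min_{x,y}Q_x(y)>0$. To see this, suppose that $\rho d\leq c$ along a subsequence, with $c\geq1$. Lemma~\ref{lem:strong} and the inequality in Lemma~\ref{lem:count} do not use $\rho d\to\infty$. They show that $H_\nu$ has probability $1-o(1)$ and that, under noise and on average over $\nu$, the window $[\nu,\nu+d)$ contains at most $3c$ samples with probability at least $1/2$. On this event the likelihood ratio of $\pr_{m,\nu}$ to $\pr_\star$ for the samples before $\nu+d$ is at least $q^{3c}$. Hence $\pr(N\leq3c)\geq q^{3c}/2$, and Lemma~\ref{lem:strong} keeps the success probability bounded away from one. For $\varepsilon>0$, or for channels with zero entries, the case of bounded $\rho d$ is not treated here.

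\section{Conclusion}
We have found the first-order tradeoff between cost, delay, and sampling rate for receivers with any number of rounds of adaptation and any reaction time. Each round removes one logarithm from the sampling rate and adds one reaction time to the delay, and no sampling strategy does better. When $D$ is finite, the full range $\omega(1/B)$ of \cite{CT} therefore requires $\log^*B-O(1)$ rounds, and it tolerates a reaction time of $o(B/\log^*B)$ but no more.

\end{document}
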